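# A short proof that the E-base of a semidistributive lattice is valid and minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaricheva and Vilmin proved that the aggregated E-base of a finite standard closure space with semidistributive lattice is valid and minimum. We give a short proof from the definitions. A minimal counterexample to validity is refuted by one classical lemma, which we prove, and one application of the meet-semidistributive law. Minimality follows from a direct injection into any valid base.

## 1. Introduction

The E-base of a closure space was introduced by Adaricheva, Nation and Rand [2], following the E-relation of Freese, Ježek and Nation [4]. It need not be *valid*: a set can satisfy all its implications without being closed. Validity for lower bounded lattices was proved in [2], and that case was studied further in [1]. The main result of Adaricheva and Vilmin [3, Theorem 1] is the following.

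> **Theorem.** The aggregated E-base of a finite standard closure space with semidistributive lattice is valid and minimum.

The proof in [3] is the only earlier one I know. It consists of:

- a characterization of E-generators (Lemma 1 there);
- a correspondence between their closures and certain quasi-closed sets (Lemma 2);
- an analysis, in three claims, of how a pseudo-closed set meets pairs of coatoms (Lemma 4);
- an induction with three cases, followed by a comparison with the canonical base.

It also quotes five results: the existence of canonical join representations [6, 8], their description by coatoms [6], the uniqueness of the pseudo-closed set spanning an essential set [1], the characterization of semidistributivity by arrow relations [4], and the canonical base theorem [7, 10].

**What is new.** This note gives a simpler proof of the full theorem that relies on no quoted result. The main change is that we never verify that a prescribed implication belongs to the E-base. We take any E-generator of a suitable element, which exists by finiteness, and its closure exhibits a failure of meet-semidistributivity. The characterization of E-generators, pseudo-closed and essential sets, arrow relations and the canonical base all become unnecessary. Section 6 identifies the ideas retained from earlier work.

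## 2. Definitions

Let $\phi$ be a closure operator on a finite set $S$. We say that $Y$ *spans* $\phi(Y)$. The closed sets form a lattice with meet $F\cap G$ and join $F\vee G=\phi(F\cup G)$. This lattice is *semidistributive* if, for all closed $F,G,H$,

$$F\vee G=F\vee H\ \Longrightarrow\ F\vee G=F\vee(G\cap H),\tag{SD$_\vee$}$$

$$F\cap G=F\cap H\ \Longrightarrow\ F\cap G=F\cap(G\vee H).\tag{SD$_\wedge$}$$

Throughout, the space is *standard*, meaning that $\phi(a)\setminus\{a\}$ is closed for every $a\in S$. Consequently

$$\phi(Y)=\phi(a)\ \Longrightarrow\ a\in Y.\tag{1}$$

By (1), the empty set is closed, and the relation $x\le y$ defined by $x\in\phi(y)$ is a partial order on $S$. Write ${\downarrow}Y=\bigcup_{y\in Y}\phi(y)$ for the down-set generated by $Y$; this is $\phi^b(Y)$ in [3]. Closed sets are down-sets, and $\phi({\downarrow}Y)=\phi(Y)$.

**Generators.** Let $x\in S$.

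- A set $Y$ *covers* $x$ if $x\in\phi(Y)\setminus{\downarrow}Y$.
- A *D-generator* of $x$ is an antichain $B$ such that ${\downarrow}B$ is inclusion-minimal among the down-sets covering $x$.
- An *E-generator* of $x$ is a D-generator of $x$ whose closure is inclusion-minimal among the closures of the D-generators of $x$.

Finiteness gives:

$$\text{if $Y$ covers $x$, then $x$ has an E-generator $B$ with }\phi(B)\subseteq\phi(Y).\tag{2}$$

Indeed, take a minimal down-set inside ${\downarrow}Y$ that covers $x$. Its maximal elements form a D-generator of $x$ contained in $\phi(Y)$. Among all D-generators of $x$ contained in $\phi(Y)$, choose one with minimal closure.

**Bases.** Let $\Sigma$ be a set of implications $U\to V$, where $U,V\subseteq S$. A set $X$ is a *model* of $\Sigma$ if, for each of these implications, $U\subseteq X$ implies $V\subseteq X$. Intersections of models are models. We call $\Sigma$ *valid* if its models are exactly the closed sets. A valid $\Sigma$ is *minimum* if no valid set of implications has fewer members.

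The *E-base* is

$$\Sigma_E=\{a\to x: x<a\}\ \cup\ \{B\to x: B\text{ is an E-generator of }x\}.$$

Its *aggregated* form merges the implications with the same premise. This leaves the models unchanged and gives one implication for each distinct premise.

## 3. A classical lemma

For a closed set $C$, let $P(C)$ be the set of elements of $C$ that are covered by no subset of $C$. These correspond to the join-prime elements of the lattice of closed subsets of $C$. A down-set spanning $C$ covers every element of $C$ that it omits, so

$$\text{every down-set spanning $C$ contains }P(C).\tag{3}$$

The next lemma is classical [5, 6, 8].

**Lemma.** *Assume* (SD$_\vee$), *and let $C$ be closed.*

(a) *The set $P(C)$ spans $C$.*

(b) *If a D-generator $B$ spans $C$, then ${\downarrow}B$ is the least down-set spanning $C$.*

*Proof.* (a) It suffices to show that no maximal proper closed subset $M$ of $C$ contains $P(C)$. We have $M\vee\phi(y)=C$ for every $y\in C\setminus M$. Repeated use of (SD$_\vee$) gives

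$$M\vee\bigcap_{y\in C\setminus M}\phi(y)=C,$$

so the intersection contains an element $p\notin M$. If $Y\subseteq C$ and $p\in\phi(Y)$, then $Y$ contains some $y\notin M$, and so $p\in\phi(y)\subseteq{\downarrow}Y$. Hence $p\in P(C)\setminus M$.

(b) By (a) and (3), ${\downarrow}P(C)$ is the least down-set spanning $C$. It lies inside ${\downarrow}B$ and has the same closure, so it covers every element that $B$ covers. By the minimality of ${\downarrow}B$, the two are equal. ∎

## 4. The E-base is valid

Assume both semidistributive laws. Every closed set is a model of $\Sigma_E$, and every model is a down-set. Suppose that some model is not closed. Let $X$ be an inclusion-minimal such model, and put $C=\phi(X)$.

A closed set $F\subsetneq C$ cannot contain $X$, so $X\cap F$ is a smaller model. Thus

$$X\cap F\text{ is closed for every closed }F\subsetneq C.\tag{4}$$

**Choose an element.** Take $z\in C\setminus X$. By (1), $\phi(z)\ne C$, so $z$ lies in a maximal proper closed subset $M$ of $C$. The closed set $X\cap M$ omits $z$, so it does not span $M$. By Lemma (a), there is an element

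$$x\in P(M)\setminus X.$$

**Choose an E-generator.** The down-set $X$ covers $x$. By (2), $x$ has an E-generator $B$ with $N:=\phi(B)\subseteq C$. Since $x\in P(M)$, we have $B\not\subseteq M$, and therefore $M\vee N=C$. Also $N\ne C$. Otherwise Lemma (b) would give $B\subseteq X$, and the implication $B\to x$ would force $x\in X$.

**Apply meet-semidistributivity.** The down-sets $X$ and $M\cup N$ both span $C$, so by (3) their intersection contains $P(C)$. The sets $X\cap M$ and $X\cap N$ are closed by (4), and Lemma (a) now gives

$$(X\cap M)\vee(X\cap N)=C.$$

Each of these two closed sets meets $F:=M\cap N$ in exactly $F\cap X$. By (SD$_\wedge$),

$$F\cap X=F\cap C=F.$$

But $x\in F\setminus X$, a contradiction. Hence every model is closed. ∎

## 5. The aggregated E-base is minimum

Let $\Sigma$ be any valid set of implications. We show that $\Sigma_E$ has at most $|\Sigma|$ distinct premises. This follows from the next two statements.

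**Distinct premises of $\Sigma_E$ have distinct closures.** Two singletons with the same closure are equal by (1). Two E-generators with the same closure generate the same down-set by Lemma (b), and so are equal because they are antichains. Finally, an E-generator $B$ cannot span a set $\phi(a)$. If it did, (1) would give $a\in B$, so $\phi(B)={\downarrow}B$ and $B$ would cover nothing.

**Each premise of $\Sigma_E$ has the same closure as some premise of $\Sigma$.** Since $\Sigma$ is valid, each $U\to V$ in $\Sigma$ has $V\subseteq\phi(U)$, and each non-closed set violates some implication of $\Sigma$.

First consider the premise $\{a\}$ of an implication $a\to x$ with $x<a$. It is not closed, so it violates some $U\to V$ in $\Sigma$. As $\phi(\emptyset)=\emptyset$, we must have $U=\{a\}$.

Now let $B$ be an E-generator of $x$, and put

$$Q=\{y\in\phi(B): x\not\le y\}.$$

The set $Q$ contains $B$ but not $x$, so it is not closed. Hence there are $U\to V$ in $\Sigma$ and $v\in V$ with $U\subseteq Q$ and $v\notin Q$. Since $v\in\phi(U)\subseteq\phi(B)$, we get $x\le v$, and so $x\in\phi(U)$. Since $U\subseteq Q$, we have $x\notin{\downarrow}U$. Thus $U$ covers $x$. By (2) and the minimality of $\phi(B)$, it follows that $\phi(U)=\phi(B)$.

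The aggregated E-base therefore has at most $|\Sigma|$ implications. Together with Section 4, this proves the Theorem. ∎

## 6. Remarks and credits

**Ideas retained.** Two ingredients come from [3]. The idea of looking for a missing element among the primes of a predecessor of $C$ is in Lemma 4 there, and the set $Q$ of Section 5 is in Lemma 2 there. The last step of Section 4 replaces their Claims 1–3.

Property (4) says that $X$ is quasi-closed. Testing validity on quasi-closed sets is a known device; see [9, Proposition 1], where it is credited to Bichoupan. Bounding the size of a base by exhibiting sets that must violate its implications goes back to [7, 10]. None of these results is assumed above.

**Where the two laws are used.** The law (SD$_\vee$) is used only in Lemma (a), and (SD$_\wedge$) only in the last display of Section 4. In particular, Section 5 shows that under (SD$_\vee$) alone, the aggregated E-base is minimum whenever it is valid.

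Neither law can be dropped from the Theorem [3, Examples 2 and 5]. The first of these examples illustrates Section 4. Its closed sets are the sets of consecutive letters of the word $abcd$, together with $\emptyset$. The lattice satisfies (SD$_\vee$), and $\Sigma_E=\{ac\to b,\ bd\to c\}$. Starting from the non-closed model $X=\{a,d\}$, the proof may choose

$$M=\{a,b,c\},\qquad x=c,\qquad N=\{b,c,d\}.$$

It then finds a failure of (SD$_\wedge$): the closed set $F=\{b,c\}$ is disjoint from both $\{a\}$ and $\{d\}$, but lies in their join.
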